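\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}

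\title[Modular theta correspondence over finite fields]{A two-parameter Hecke algebra module and modular theta correspondence over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the Hecke algebra modules attached to type I dual pairs over finite fields, with coefficients of any non-defining characteristic. They all come from one free module over $\bZ[\nu^{\pm1},Q^{\pm1}]$, which has a short presentation and a filtration by products of Specht modules. At linear primes we express this module through Hecke algebras of type $A$. For these primes we deduce a description of the modular theta correspondence, and the conservation relation for all simple modules.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $F$ be a field with $q$ elements, of characteristic $p$. Fix an automorphism $\tau$ of $F$ with $\tau^2=1$ and fixed field $F_0$. We assume $p\neq2$ if $F=F_0$, and write $q^{1/2}=|F_0|$ otherwise. A dual pair $(V,V')$ is formed by a non-degenerate $\epsilon$-Hermitian space and a non-degenerate $(-\epsilon)$-Hermitian space. Put $\delta=1-\epsilon$ if $F=F_0$, and $\delta=1$ otherwise. Let $\chi$ be the quadratic character of $F^\times$ if $V$ is symplectic and $\dim V'$ is odd, and the trivial character otherwise.

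Let $V_l$ be the space of dimension $\dim V+2l$ in the Witt tower of $V$, and let $G_l=\rU(V_l)$ be its isometry group. The stabilizer of a totally isotropic subspace of dimension $j$ is written $P^j=(\GL_j\times G_{l-j})N_j$. Primed symbols refer to $V'$. In particular $\delta'=2-\delta$.

\subsection{}
Let $k$ be $\mathbb C$ or an algebraic closure of a finite field of characteristic different from $p$. Representations are finite dimensional over $k$. Let $\omega_{V,V'}$ be the Weil representation, normalized as in \cite[\S1.4]{MQZ}, and put $\omega_{l,l'}=\omega_{V_l,V'_{l'}}$.

The tower of $V'$ has a companion \cite[\S1.6]{MQZ}. It is the tower of the other parity if $V'$ is unitary, and of the other discriminant if $V'$ is orthogonal. If $V'$ is symplectic, it is the same tower with $\omega_{V,V'}$ twisted by the determinant of $\rU(V)$. For a simple $\rU(V)$-module $\pi$, let $n(\pi)$ be the least dimension of a space $V'$ in the tower with $\Hom_{\rU(V)}(\pi,\omega_{V,V'})\ne0$. Define $\tilde n(\pi)$ by the companion tower, and put
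\[
c(\pi)=\max\{j\mid \Hom_{\GL_j}(\chi\circ\det,\pi^{N_j})\neq0\}.
\]
We call $\pi$ \emph{theta cuspidal} if $c(\pi)=0$.

\subsection{}
Let $\sI\rho=\Ind_{P^1}(\chi\boxtimes\rho)$. For simple theta cuspidal modules $\sigma$ of $G_0$ and $\sigma'$ of $G'_0$, and for $l,l'\ge0$, put
\[
\cH_l=\End_{G_l}(\sI^l\sigma)^{\rm op},\qquad
\cM_{l,l'}=\Hom_{G_l\times G'_{l'}}(\sI^l\sigma\boxtimes\sI'^{\,l'}\sigma',\omega_{l,l'}),\qquad
\mu=\dim V'-\dim V-\tfrac\delta2 .
\]
The Harish-Chandra series $\cE(G_l,\sigma)$ is the set of simple quotients of $\sI^l\sigma$. It is parameterized by the simple $\cH_l$-modules, and every simple $G_l$-module lies in such a series for a suitable choice of $V$ in the tower.

For $k=\mathbb C$ and each $\mu$, Ma, Qiu and Zou \cite[Theorem 1.3]{MQZ} lifted the $\cH_l\otimes\cH'_{l'}$-module $\cM_{l,l'}$ to a module over $\bZ[\nu^{\pm1/2}]$, and identified its specialization at $\nu=1$. We construct a single module for all $\mu$ and all $k$, and we describe all of its specializations.

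\subsection{}
Let $R=\bZ[\nu^{\pm1},Q^{\pm1}]$ and $Q'=\nu^{-1}Q^{-1}$. Let $\sH_l$ be the Hecke algebra of type $B_l$ over $R$, with generators $T_0,\dots,T_{l-1}$ and quadratic relations
\[
(T_0+1)(T_0-Q)=0,\qquad (T_i+1)(T_i-\nu)=0\quad(i\geq1).
\]
Define $\sH'_{l'}$ with $Q'$ in place of $Q$. Let $\sA_l$ be the subalgebra generated by the $T_i$ with $i\ge1$, and $\one_l$ its character $T_i\mapsto\nu$.

We define $\sM_{l,l'}$ to be the $\sH_l\otimes\sH'_{l'}$-module generated by the words with $l$ letters $\sa$ and $l'$ letters $\sbb$, subject to
\begin{gather}
T[u\sa\sa v]=\nu[u\sa\sa v],\qquad T'[u\sbb\sbb v]=\nu[u\sbb\sbb v],\tag{R1}\\
(T+1)[u\sa\sbb\sa v]=[u\sa\sa\sbb v]+\nu[u\sbb\sa\sa v],\qquad
(T'+1)[u\sbb\sa\sbb v]=[u\sa\sbb\sbb v]+\nu[u\sbb\sbb\sa v],\tag{R2}\\
T_0[\sa v]=-[\sa v],\qquad T'_0[\sbb v]=-[\sbb v],\tag{R3}\\
(T_0-Q)[\sbb\sa v]=Q(T'_0-Q')[\sa\sbb v].\tag{R4}
\end{gather}
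Here $u,v$ are words, and $T=T_i$ when the two displayed letters $\sa$ are the $i$-th and $(i+1)$-st letters $\sa$ of the word. The letters $\sbb$ determine $T'$ in the same way.

\subsection{}
Let $S^\kappa$ and $S^\lambda$ be the Specht modules of \cite{DJM} for $\sH_l$ and $\sH'_{l'}$, with the parameters ordered as $(-1,Q)$ and $(Q',-1)$ respectively. For bipartitions $\kappa=(\kappa^1,\kappa^2)$ of $l$ and $\lambda=(\lambda^1,\lambda^2)$ of $l'$, write $\kappa\sim\lambda$ if $\kappa^1/\lambda^1$ and $\lambda^2/\kappa^2$ are horizontal strips.

A specialization of $R$ in a field is \emph{linear} if $-Q\notin\nu^{\bZ}$. In that case $\sH_l$ is Morita equivalent to $\prod_{r+s=l}\sA_r\otimes\sA_s$ by Dipper and James \cite{DJ}, and we write $D_1\times D_2$ for the module corresponding to $D_1\boxtimes D_2$. The same applies to $\sH'_{l'}$, and the factors are ordered like the parameters above. For $r\ge r'$, let $\sP_{r,r'}$ be the $\sA_r\otimes\sA_{r'}$-module $\sA_r\otimes_{\sA_{r-r'}}\one_{r-r'}$, on which the generator $T_i$ of $\sA_{r'}$ acts by right multiplication by $T_{r-r'+i}$.

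\begin{thm}\label{main}
The $R$-module $\sM=\sM_{l,l'}$ is free of rank $d(l,l')=\sum_j\binom lj\binom{l'}j2^jj!$ and has the following properties.
\begin{enumerate}
\item[(a)] Let $k,\sigma,\sigma'$ be arbitrary as above, and put $E=\Hom_{G_0\times G_0'}(\sigma\boxtimes\sigma',\omega_{V,V'})$. If $E=0$, then $\cM_{l,l'}=0$. Otherwise $\cH_l$ and $\cH'_{l'}$ are the specializations of $\sH_l$ and $\sH'_{l'}$ at $(\nu,Q)=(q,q^\mu)\in k^2$, and
\[
\cM_{l,l'}\cong(\sM\otimes_Rk)\otimes_kE .
\]
\item[(b)] The module $\sM$, and hence each specialization of it, has a filtration with subquotients $S^\kappa\boxtimes S^\lambda$, one for each pair $\kappa\sim\lambda$.
\item[(c)] Every linear specialization of $\sM$ corresponds under the Morita equivalence to
\[
\bigoplus\sP_{r,r'}\boxtimes\sP_{s',s},
\]
where the sum is over $r+s=l$ and $r'+s'=l'$ with $r\ge r'$ and $s\le s'$.
\end{enumerate}
\end{thm}

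Setting $Q=\nu^\mu$ and taking $k=\mathbb C$ gives \cite[Theorem 1.3]{MQZ}. The description at $\nu=1$ given there is the case $\nu=Q=1$ of (c). Parts (b), (a) and (c) are proved in Sections \ref{generic}, \ref{mult} and \ref{linear} respectively.

\subsection{}
We call $k$ \emph{linear} if $-q^{\delta/2}\notin q^{\bZ}$ in $k$. This holds for $k=\mathbb C$. In positive characteristic it defines the usual linear primes. For an $\sA_j$-module $D$, let $\one_i\cdot D$ be the $\sA_{i+j}$-module induced from $\one_i\boxtimes D$, and put $\one_i\cdot D=0$ for $i<0$.

\begin{thm}\label{theta}
Let $k$ be linear and let $\sigma$ be simple and theta cuspidal. Take $V'$ of dimension $n(\sigma)$. There is a unique simple $\sigma'$ with $\sigma\boxtimes\sigma'\subset\omega_{V,V'}$, and it is theta cuspidal. Let $\pi\in\cE(G_l,\sigma)$, and let $\pi'$ be a simple $G'_{l'}$-module. Then $\Hom(\pi\boxtimes\pi',\omega_{l,l'})=0$ unless $l'\ge0$ and $\pi'\in\cE(G'_{l'},\sigma')$. In that case, if $\pi$ and $\pi'$ correspond to $D_1\times D_2$ and $D'_1\times D'_2$, of sizes $(r,s)$ and $(r',s')$, then
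\[
\Hom(\pi\boxtimes\pi',\omega_{l,l'})\cong\Hom_{\sA_r}(D_1,\one_{r-r'}\cdot D_1')\otimes\Hom_{\sA_{s'}}(D_2',\one_{s'-s}\cdot D_2).
\]
\end{thm}

\begin{thm}\label{cons}
If $k$ is linear, then every simple $\rU(V)$-module $\pi$ satisfies
\[
n(\pi)+\tilde n(\pi)+2c(\pi)=2\dim V+\delta .
\]
\end{thm}

For $k=\mathbb C$, Theorem \ref{theta} is \cite[Theorem 1.4]{MQZ}, with the two factors for $\sH_l$ in the opposite order. That result extends work of Aubert--Michel--Rouquier \cite{AMR} and Pan \cite{Pan1}. The complex case of Theorem \ref{cons} is in \cite[Theorem 1.1]{MQZ} and \cite{Pan2}. (The first of these is printed with $c(\pi)$, although its proof gives $2c(\pi)$.)

Unlike Theorem \ref{main}(a) and (b), the last two theorems do not extend to all $k$; see \S\ref{rest}. We do not determine exactly which non-linear primes satisfy the conservation relation.

\subsection{}
Ma, Qiu, Yun and Zou \cite{MQYZ} have described the complex Hecke module by Springer theory, for the unipotent principal series of split even orthogonal and symplectic groups. In positive characteristic, Imai and Tsushima \cite{IT} treat the pair $(\mathrm{Sp}_{2n},\mathrm O_2^-)$. Over local fields, Trias \cite{Tr} proves Howe duality in large characteristic, and Droschl \cite{Dr} reduces the type II multiplicities to branching problems for symmetric groups, much as Theorem \ref{theta} does.

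Our use of Kudla's filtration \cite{Ku}, and our normalization of the Hecke operators, follow \cite{MQZ}. The presentation (R1)--(R4) takes the place of their deformation argument. The model of $\sM$ in Section \ref{generic} is a form of row removal (cf.\ \cite{LM}), and Section \ref{first} uses the doubling method (cf.\ \cite{KR}).

\section{Preliminary: Harish-Chandra series, Weil representation, and Murphy basis}

\subsection{Harish-Chandra series}
The results of this subsection are variants of standard facts (cf.\ \cite{Ca,GHJ}). Write $V_l=V\oplus\bigoplus_{i=1}^l\langle v_i,v_{-i}\rangle$ with hyperbolic pairs $v_i,v_{-i}$. Let $P_l$ be the stabilizer of the flag $\langle v_l\rangle\subset\langle v_l,v_{l-1}\rangle\subset\cdots\subset\langle v_l,\dots,v_1\rangle$. Its relative Weyl group $W_l$ is generated by $t$, which exchanges $\langle v_1\rangle$ and $\langle v_{-1}\rangle$, and by the transpositions $s_i$. We use the Tits lifts of \cite[\S2.1]{MQZ}, so that $s_i\in\mathrm{SL}_l$.

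The right adjoint $\sJ$ of $\sI$ takes the $\chi$-eigenspace of $\GL_1$ in the $N_1$-invariants. Mackey's formula gives $\sJ\sI\cong\mathrm{id}^{\oplus2}\oplus\sI\sJ$. A simple module $\sigma$ is theta cuspidal if and only if $\sJ\sigma=0$, that is, $\chi$ is not a composition factor of $\sigma^{N_1}$. For any simple $\pi$, a simple submodule of the last nonzero $\sJ^j\pi$ is theta cuspidal. So $\pi$ lies in a series.

Fix a simple theta cuspidal $\sigma$. For a $G_l$-module $L$ put
\[
L_\sigma=\Hom_{G_l}(\sI^l\sigma,L)=\Hom_{P_l}(\chi^{\boxtimes l}\boxtimes\sigma,L).
\]
Let $\mathcal T_w=\sum_uuw$ act on this space, where $u$ is unipotent and the $uw$ represent $P_lwP_l/P_l$. For a $G_{l-1}$-module $L$, viewed as the sections of $\sI L$ supported on $P^1$, we have
\begin{equation}\label{mackey}
(\sI L)_\sigma=\bigoplus_w\mathcal T_wL_\sigma .
\end{equation}
Here $w$ runs over the $2l$ minimal representatives of $W_l/W_{l-1}$, and the sum is zero if $l=0$. Indeed, the $P_l$-orbits of isotropic lines are those of the $\langle v_{\pm i}\rangle$, which give the displayed terms, and those of lines in $V$, which give nothing because $\sigma$ is theta cuspidal.

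Hence the $\mathcal T_w$ form a basis of $\cH_l$. They satisfy the braid relations, $(\mathcal T_{s_i}+1)(\mathcal T_{s_i}-q)=0$, and a quadratic relation for $\mathcal T_t$ coming from $\cH_1$.

\begin{lemma}\label{key}
For each simple $\cH_l$-module $D$ there is a unique $\pi_D\in\cE(G_l,\sigma)$ with $(\pi_D)_\sigma\cong D$. These are all the members of $\cE(G_l,\sigma)$, and they are also the simple submodules of $\sI^l\sigma$. If all simple submodules of a $G_l$-module $L$ lie in $\cE(G_l,\sigma)$, then
\[
\Hom_{G_l}(\pi_D,L)=\Hom_{\cH_l}(D,L_\sigma).
\]
\end{lemma}
\begin{proof}
Consider the generalized $\chi^{\boxtimes l}$-eigenspace in the Jacquet module along $P_l$. It is an exact functor, and by Mackey's formula it sends $\sI^l\sigma$ to a direct sum of copies of $\chi^{\boxtimes l}\boxtimes\sigma$. So $L\mapsto L_\sigma$ is exact on subquotients of sums of copies of $\sI^l\sigma$. By the two forms of Frobenius reciprocity, a simple subquotient has $L_\sigma\neq0$ if and only if it is a quotient of $\sI^l\sigma$, and if and only if it is a submodule.

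Put $\hat\pi=\sI^l\sigma\otimes_{\cH_l}D$. Then $\hat\pi_\sigma=D$ and $\hat\pi$ is generated by the image of $\sigma\otimes D$. So every proper submodule $L'$ has $L'_\sigma=0$, and $\hat\pi$ has a unique simple quotient $\pi_D$. We have $\Hom_{G_l}(\hat\pi,L)=\Hom_{\cH_l}(D,L_\sigma)$ for all $L$, so every member of the series is some $\pi_D$. Under the last hypothesis, every map $\hat\pi\to L$ kills the radical of $\hat\pi$, because no composition factor of the radical lies in the series.
\end{proof}

\subsection{The mixed model}\label{mixed}
The Heisenberg group is a $p$-group. So at each place prime to $p$, the Heisenberg--Weil representation has a stable lattice which is unique up to scaling. Reduction defines $\omega$ over $k$, and the following formulas \cite{Ger}, \cite[\S\S2.2, 3.5]{MQZ} remain valid.

The module $\omega_{V_l,V'}$ consists of the functions $V'^{\,l}\to\omega_{V,V'}$. The group $G_0\times G_0'$ acts on the values and on the arguments. The group $\GL_l$ acts on the arguments, twisted by $\chi\circ\det$.

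Let $l=1$ and $N=N_1$, so that $|N|=q^{\dim V+\delta/2}$. Let $e_N$ be the average over $N$. For isotropic $x\in V'$, let $p_x$ be the average over the subgroup $V\otimes x$ of the Heisenberg group. Write $1_Z$ for the characteristic function of $Z$. Then
\begin{equation}\label{W}
(e_Nf)(x)=\begin{cases}p_xf(x)&\text{if $x$ is isotropic},\\0&\text{otherwise},\end{cases}
\qquad t(1_0\otimes\xi)=\gamma(V')\,1_{V'}\otimes\xi .
\end{equation}
The constant $\gamma(V')\in k^\times$ satisfies $\gamma(V'_1)=q^{-1}\gamma(V')$. The same formulas hold in the companion tower, with
\begin{equation}\label{gamma}
\gamma(\tilde V')=-q^{(\dim V'-\dim\tilde V')/2}\gamma(V').
\end{equation}
We normalize the Hecke operators by
\[
T_i=\mathcal T_{s_i}\quad(i\ge1),\qquad T_0=-\gamma(V')^{-1}e_Nt .
\]

There is a second model with the roles of $V$ and $V'$ exchanged. It shows that for isotropic $x\neq0$, the stabilizer of $\langle x\rangle$ acts on the image of $p_x$ as $\chi'\boxtimes\omega_{V,V'_{-1}}$. Hence
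\begin{equation}\label{kill}
p_x\circ\phi=0\quad\text{for every }\phi\colon\sigma\boxtimes\sigma'\to\omega_{V,V'}\text{ with $\sigma'$ theta cuspidal.}
\end{equation}

Finally, for simple $\pi$ and $\pi'$ we have
\begin{equation}\label{MVW}
\Hom(\pi\boxtimes\pi',\omega)\cong\Hom(\pi^\vee\boxtimes\pi'^\vee,\omega^\vee).
\end{equation}
Indeed, conjugation by anti-isometries of $V$ and $V'$ carries $\omega$ to $\omega^\vee$. It also carries each group element to a conjugate of its inverse (\cite[Ch.~4]{MVW}, and \cite{Wa} for $p=2$), hence each simple module to its dual.

\subsection{The Murphy basis}
Put $X_1=T_0$ and $X_{i+1}=\nu^{-1}T_iX_iT_i$. Let $*$ be the anti-involution fixing the generators, which we use to turn right modules into left modules. Let $x_{[a,b]}$ be the sum of the $T_w$ over the permutations $w$ of $\{a,\dots,b\}$. For a bicomposition $\eta$ of $N$, let $x_\eta$ be the sum of the $T_w$ over its Young subgroup, and put
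\[
m_\eta=x_\eta\prod_{i\le|\eta^1|}(X_i-Q).
\]
For $\sH'$ the product is $\prod(X_i'+1)$, and we write $m'_\eta$. Let $\ft^\eta$ be the tableau filled in order along rows, and $d(\ft)$ the permutation taking it to $\ft$. We use the following results \cite[Theorems 3.26, 4.14, Proposition 6.3]{DJM}.

The elements $m_{\fs\ft}=T_{d(\fs)}^*m_\Lambda T_{d(\ft)}$, for standard tableaux $\fs,\ft$ of a common bipartition shape $\Lambda$, form a cellular basis of $\sH_N$ for the dominance order. The cell modules are the $S^\Lambda$. For a semistandard tableau $\mathsf T$ of type $\eta$, let $m_{\fs\mathsf T}$ be the sum of the $m_{\fs\ft}$ over the standard $\ft$ which become $\mathsf T$ when each entry is replaced by its row in $\ft^\eta$. Define $m_{\mathsf{ST}}$ similarly. The $m_{\fs\mathsf T}$ form a basis of $\sH_Nm_\eta$, and their shapes dominate $\eta$. The $m_{\mathsf{ST}}$ with $\mathsf S$ of type $\zeta$ form a basis of $m_\zeta\sH_N\cap\sH_Nm_\eta$.

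\section{The generic Hecke algebra module and its Specht filtration}\label{generic}

\subsection{A spanning set}
Appending a letter preserves the relations. It therefore defines $\sH_l\otimes\sH'_{l'}$-linear maps $c\mapsto c\sa$ and $c\mapsto c\sbb$ on $\sM_{l,l'}$. In (R1) and (R2) the word $u$ may be replaced by any element of the appropriate module.

\begin{lemma}\label{span}
The $R$-module $\sM_{l,l'}$ is spanned by $d(l,l')$ elements.
\end{lemma}
\begin{proof}
The single word spans when $l=0$ or $l'=0$. We have $d(l+1,l')=d(l,l')+2l'd(l,l'-1)$, and $\sH'_{l'}$ has rank $2l'$ over $\sH'_{l'-1}$. So it suffices to show, for $l'\geq1$, that
\[
L:=\sM_{l,l'}\sa+\sH'_{l'}(\sM_{l,l'-1}\sa\sbb)
\]
equals $\sM_{l+1,l'}$. Clearly $L$ is stable under $\sH_l\otimes\sH'_{l'}$. By the second relation in (R2) and induction on $j$, it contains every element $c\sa\sbb^j$. In particular it contains every word. It remains to show that $T_lL\subset L$.

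If $l\geq1$, then by induction on $l$ the $\sH'_{l'}$-module $L$ is generated by elements $c\sa\sa$, $c\sa\sa\sbb$, $c\sa\sbb\sa$ and $c\sa\sbb\sa\sbb$. By (R1) and (R2), $T_l$ maps these into $L$.

If $l=0$, then (R2) and the invertibility of $\nu$ show that $L$ is generated over $\sH'_{l'}$ by $[\sa\sbb^{l'}]$ and $[\sbb\sa\sbb^{l'-1}]$. Now apply (R3) and (R4).
\end{proof}

\subsection{A model inside a larger Hecke algebra}
Fix $m\ge l$ and put $e_m=x_{[1,m]}\prod_{a\le m}(X_a-Q)$. For $0\le i\le m$ and $j\ge0$, put $N=m+j$. Let $J_N\subset\sH_N$ be the ideal spanned by the $m_{\fs\ft}$ of shapes $\Lambda$ with $\Lambda^1_1>m$. Then $J_N\subset J_{N+1}$. Define
\[
C_{i,j}=e_m\sH_N\cap\sH_Nx_{[i+1,N]},\qquad \bar C_{i,j}=C_{i,j}/(C_{i,j}\cap J_N).
\]
The algebra $\sH_i$ acts by right multiplication. We let $T'_a$ ($a\geq1$) and $T'_0$ act by left multiplication by $T_{m+a}$ and $-Q^{-1}X_{m+1}$. These elements commute with $e_m$ and satisfy the braid relations.

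The quadratic relation for $T_0'$ may be checked on $e_m(\sH_N/J_N)$ over the fraction field of $R$, since $\sH_N/J_N$ is free. In the seminormal form, the image of $e_m$ is spanned by the tableaux whose first row is exactly $1,\dots,m$. On these, $X_{m+1}$ acts by $-\nu^{-1}$ or $Q$, so $T_0'$ acts by $Q'$ or $-1$. Thus $\bar C_{i,j}$ is an $\sH_i\otimes\sH'_j$-module, on which $Y_a:=-QX'_a$ acts as $X_{m+a}$.

We now describe a basis. The types of $e_m$ and $x_{[l+1,N]}$, for $N=m+l'$, are $((m),(1^{l'}))$ and $(\emptyset,(1^l,N-l))$. The shapes which survive in $\bar C_{l,l'}$ are of the form $\hat\lambda=((m,\lambda^1),\lambda^2)$, where $\lambda$ is a bipartition of $l'$. A semistandard tableau $\mathsf S$ of the first type is the same as a standard $\lambda$-tableau $\fs$. A semistandard tableau $\mathsf T$ of the second type is the same as a standard $\kappa$-tableau $\ft$, where $|\kappa|=l$ and $\hat\lambda/\kappa$ is a horizontal strip in both components. As $m\ge l$, this condition says $\kappa\sim\lambda$.

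So $\bar C_{l,l'}$ has a basis $b(\fs,\ft)=m_{\mathsf{ST}}$ indexed by such pairs. By Pieri's rule its rank is
\begin{equation}\label{rank}
\sum\binom lr\binom{l'}{r'}\frac{r!}{(r-r')!}\,\frac{s'!}{(s'-s)!}=d(l,l'),
\end{equation}
where the sum is as in Theorem \ref{main}(c). The equality follows by grouping the terms according to $r'+s$.

Put $y_N^i=T_NT_{N-1}\cdots T_{i+1}$, with $y^N_N=1$, and $D_N^i=\sum_{a=i}^Ny_N^a$. Then $x_{[i+1,N+1]}=x_{[i+1,N]}D_N^i$. For $c\in C_{i,j}$ define
\[
c\sa=c\in C_{i+1,j}\quad(i<m),\qquad c\sbb=\nu^icD^i_N\in C_{i,j+1}.
\]
These maps descend to $\sH_i\otimes\sH_j'$-linear maps on $\bar C_{i,j}$.

\begin{prop}\label{model}
The assignment $[w]\mapsto e_mw$ gives an isomorphism $\sM_{l,l'}\cong\bar C_{l,l'}$. Moreover, every $c\in\sM_{i,j}$ satisfies
\begin{equation}\label{JM}
(X_{i+1}-\nu Y_{j+1})\,c\sa\sbb=\nu(X_{i+1}-Y_{j+1})\,c\sbb\sa .
\end{equation}
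\end{prop}
\begin{proof}
Let $c=hx_{[i+1,N]}\in C_{i,j}$ with $h\in\sH_N$. Then $cT_a=\nu c$ for $i<a<N$, which gives the first relation in (R1). The second holds because $c\sbb\sbb$ is a multiple of $hx_{[i+1,N+2]}$ and $T_{N+1}$ commutes with $h$.

Next we have
\begin{align*}
cD_N^{i+1}T_{i+1}&=\nu cD_N^{i+2}+cy_N^i,\\
T_{N+1}cD_N^iD_{N+1}^{i+1}&=\nu cD_N^{i+1}D_{N+1}^{i+1}+cD_N^iy_{N+1}^i .
\end{align*}
The second line uses (R1) and the identity $y_{N+1}^iD_{N+1}^{i+1}=D_N^iy_{N+1}^i$. Adding $cD_N^{i+1}$ and $cD_N^iD_{N+1}^{i+1}$ respectively gives (R2). The relations (R3) follow from $e_mT_0=-e_m$ and $(X_{m+1}-Q)e_mD_m^0=e_{m+1}\in J_{m+1}$.

Applying $\nu T_a^{-1}=T_a+1-\nu$ successively for $a=N,\dots,i+1$, we obtain
\[
cy_N^iX_{i+1}=X_{N+1}\,c\,\nu^{N-i}T_N^{-1}\cdots T_{i+1}^{-1}=X_{N+1}\,c\,(D_N^i-\nu D_N^{i+1}).
\]
Since $y^i_N=D_N^i-D_N^{i+1}$, this is \eqref{JM} in the model. For $i=j=0$ it combines with (R3) to give (R4). Thus the map $\sM_{l,l'}\to\bar C_{l,l'}$ is well defined.

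We show that it is surjective. Put $N=m+l'$, $u_m=\prod_{a\le m}(X_a-Q)$, and
\[
A_{l,l'}=x_{[1,m]}\sA_N\cap\sA_Nx_{[l+1,N]}.
\]
The sum of the $x_{\hat\lambda}T_{d(\fv)}$ over the tableaux $\fv$ belonging to $\mathsf T$ is a double coset sum, so it lies in $A_{l,l'}$. Hence $b(\fs,\ft)\in\sH'_{l'}\cdot u_mA_{l,l'}$. It suffices to prove that $u_mA_{l,l'}$ lies in the image, which we do by induction on $l'$.

For $l'=0$ this space is $Re_m$. For $l'>0$, use the decomposition $\sA_N=\bigoplus_{a=0}^{N-1}\sA_{N-1}y_{N-1}^a$. It shows that every $g\in A_{l,l'}$ has the form
\[
g=g'D_{N-1}^l+\sum_{a=1}^lg_a\,y_{N-1}^{l-1}\,T_{l-1}\cdots T_a,\qquad g'\in A_{l,l'-1},\quad g_a\in A_{l-1,l'-1}.
\]
The first term is a unit multiple of $g'\sbb$. The element $g_ay_{N-1}^{l-1}$ is a combination of $g_a\sbb\sa$ and $g_a\sa\sbb$. This proves surjectivity. By Lemma \ref{span} and \eqref{rank}, the map is an isomorphism.
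\end{proof}

In particular $\sM_{l,l'}$ is free of rank $d(l,l')$.

\subsection{Proof of Theorem \ref{main}(b)}
We first consider the action of $\sH'_{l'}$. For every bipartition $\lambda$ of $l'$, the element $m'_\lambda e_m$ is a unit multiple of $m_{\hat\lambda}$, where $\hat\lambda$ is in general a bicomposition. If $\lambda'\rhd\lambda$, then $m_{\hat\lambda'}$ lies in the ideal spanned by the shapes strictly dominating $\hat\lambda$. Hence $\sH'_{l'}$ acts on the index $\fs$ of $b(\fs,\ft)$ as on the standard basis of $S^\lambda$, modulo basis elements with $\lambda'\rhd\lambda$.

For the action of $\sH_l$, put $x=x_{[l+1,N]}$. Write the basis of $\sH_Nx$ as $m_{\fv,\ft}$, where $\fv$ is a standard tableau of size $N$ and $\ft$ is the standard tableau of size $l$ inside $\mathsf T$. Let $L^\kappa$ be the span of those for which the shape of $\ft$ strictly dominates $\kappa$. We claim that, modulo $L^\kappa$, the algebra $\sH_l$ acts on the index $\ft$ of shape $\kappa$ as on the standard basis of $S^\kappa$. We argue by descending induction on $\kappa$.

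Let $\kappa^+$ be obtained by appending the part $N-l$ to $\kappa^2$, so that $m_{\kappa^+}=xm_\kappa$. The element $m_{\fv,\ft^\kappa}$ is also a basis element of type $\kappa^+$. Hence
\[
m_{\fv,\ft}=m_{\fv,\ft^\kappa}T_{d(\ft)}=y\,x\,m_\kappa T_{d(\ft)}
\]
for some $y\in\sH_N$ independent of $\ft$. By cellularity of $\sH_l$, the claim holds modulo $\sum_{\kappa'\rhd\kappa}\sH_Nm_{\kappa'^+}\sH_l$. Each basis element of $\sH_Nm_{\kappa'^+}$ is a sum of elements $m_{\fv,\fu}$ in which the shape of $\fu$ dominates $\kappa'$. By induction $L^\kappa$ is a right $\sH_l$-module, so it contains the whole error term. This proves the claim.

The action of $\sH_l$ also preserves the ideal spanned by the shapes dominating $\hat\lambda$. Order the pairs $(\lambda,\kappa)$ lexicographically, using total orders which refine dominance. The spans of the $b(\fs,\ft)$ over the upper segments of this order give the required filtration. \qed

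\section{Multiplicity space as a Hecke module}\label{mult}

We prove Theorem \ref{main}(a). Realize $\omega_{l,l'}$ on functions $(V'_{l'})^l\to\omega_{0,l'}$, and $\omega_{0,l'}$ on functions $V^{l'}\to\omega_{0,0}$.

\subsection{The two letters}
Define $f\sa\in\omega_{l+1,l'}$ and $f\sbb\in\omega_{l,l'+1}$ as follows. We put $(f\sa)(x)=1_0(x_{l+1})f(x_1,\dots,x_l)$. If all $x_i$ are orthogonal to $v'=v'_{l'+1}$, we put $(f\sbb)(x)=1_0\otimes f(\bar x)$, where $\bar x$ is the reduction of $x$ modulo $v'$. Otherwise $(f\sbb)(x)=0$.

The map $\sa$ is $G_l\times G'_{l'}$-equivariant by \S\ref{mixed}. The map $\sbb$ is equivariant for the Heisenberg group of $V_l\otimes V'_{l'}$, and its image is that of $p_{v'}$. By Schur's lemma it is a multiple of the analogue of $\sa$ in the second model. So it is also $G_l\times G'_{l'}$-equivariant. Both letters therefore induce $\cH_l\otimes\cH'_{l'}$-linear maps on $\cM_{l,l'}$.

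Put $\iota=\sa\sbb-\sbb\sa$. As a function of $x_{l+1}$, the vector $f\iota$ equals $f\sbb$ on $\langle v'\rangle\setminus0$ and vanishes elsewhere. By \eqref{W}, $\sJ\omega_{l+1,l'}$ consists of the functions of $x=x_{l+1}$ which are supported on isotropic vectors, are constant on punctured lines, and satisfy $f(x)=p_xf(x)$. This gives Kudla's decomposition
\[
\sJ\omega_{l+1,l'}=\omega_{l,l'}\sa\oplus\sI'(\omega_{l,l'-1}\iota).
\]
From \eqref{mackey} we get
\[
\cM_{l+1,l'}=\cM_{l,l'}\sa\oplus\bigoplus_w\mathcal T'_w(\cM_{l,l'-1}\iota),
\]
with $2l'$ terms in the second sum. By symmetry $\cM_{0,l'}=E\sbb^{l'}$. Hence $\cM_{l,l'}$ has dimension $d(l,l')\dim E$, and it is generated by the vectors $\phi w$, where $\phi\in E$ and $w$ is a word. It remains to check the relations, with $\nu=q$ and $Q=q^\mu$.

\subsection{The relations (R1)--(R3)}
We have $\phi w=1_{Z_w}\otimes1_0\otimes\phi$. Here $Z_w$ is the space of tuples in which each $x_i$ is a combination of those $v'_j$ for which the $j$-th letter $\sbb$ comes after the $i$-th letter $\sa$.

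The operators $T+1$ and $T'+1$ are sums over $\mathrm{SL}_2$ modulo a Borel subgroup. In (R1) the space $Z_w$ is stable under this $\mathrm{SL}_2$. In (R2) it is the product of a stable subspace and a line in a plane $F^2$. The characteristic functions of the $q+1$ lines add up to $1_{F^2}+q1_0$, which gives (R2).

By \eqref{W} and \eqref{kill}, $T_0(\phi\sa)=-e_N(1_{V'}\otimes\phi)=-\phi\sa$. The same argument applies to $\phi\sbb$, and (R3) follows.

\subsection{The relation (R4)}
It suffices to treat $l=l'=1$. Put $v'=v_1'$, $\xi=\phi\sbb=1_0\otimes\phi$ and $\xi^+=1_V\otimes\phi$. As functions on $V_1'$,
\[
A:=\phi\sbb\sa=1_0\otimes\xi,\qquad B:=\phi\sa\sbb=1_{\langle v'\rangle}\otimes\xi .
\]
Elements of $\cM_{1,1}$ are $N'$-invariant, supported on isotropic vectors, and constant on punctured lines. So they are determined by their values at $0$, at $v'$, at the nonzero isotropic vectors $x_0\in V'$, and at $v'_{-1}$. These values are
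\[
\begin{array}{c|cccc}
 &0&v'&x_0&v'_{-1}\\ \hline
A&\xi&0&0&0\\
B&\xi&\xi&0&0\\
T_0A&-q^{-1}\xi&-q^{-1}\xi&0&-q^{-1-\dim V}\xi^+\\
T_0'B&-\xi&0&0&-q^{-\dim V'-\delta'/2}\xi^+
\end{array}
\]
For the third row, \eqref{W} gives $(T_0A)(x)=-q^{-1}p_x\xi$. Now $p_{v'}\xi=\xi$, and $p_{x_0}\xi=0$ by \eqref{kill}. The group $V\otimes v'_{-1}$ acts by translations, so $p_{v'_{-1}}\xi=q^{-\dim V}\xi^+$.

For the fourth row, $T_0'B=-e_{N'}(1_{\langle v'_{-1}\rangle}\otimes\xi^+)$, and $N'$ acts simply transitively on the isotropic lines outside $v'^{\perp}$. The value at $0$ is $T_0'\xi=-\xi$.

Since $QQ'=q^{-1}$ and $\mu-\dim V'-\delta'/2=-1-\dim V$, the table gives
\[
(T_0-Q)A=Q(T_0'-Q')B .
\]

Suppose $\phi\ne0$. The operator $T_0+1$ kills $B$ and commutes with $T_0'$, so $(T_0+1)(T_0-Q)A=0$. The table shows that $A$ and $T_0A$ are linearly independent. Hence $(T_0+1)(T_0-Q)=0$ is the quadratic relation in $\cH_1$. In the same way $(T'_0+1)(T'_0-Q')=0$. This identifies the two Hecke algebras. We obtain a surjection $(\sM\otimes_Rk)\otimes E\to\cM_{l,l'}$ between spaces of the same dimension. \qed

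\section{Specialization at linear parameters}\label{linear}

In this section everything is specialized to a field in which $-Q\notin\nu^\bZ$.

\subsection{The Morita equivalence}
The eigenvalues of the $X_i$ and $Y_j$ lie in $-\nu^\bZ$ or in $Q\nu^\bZ$. We call these \emph{type} $1$ and \emph{type} $2$. For $\mathbf t\in\{1,2\}^l$, let $\be_{\mathbf t}\in\sH_l$ be the projection onto the generalized eigenspaces where each $X_i$ has type $t_i$. If $t_i=t_{i+1}$, it commutes with $T_i$.

The intertwiners $\Phi_i=T_iX_i-X_iT_i$ satisfy the braid relations, exchange $X_i$ and $X_{i+1}$, and have square $(X_i-\nu X_{i+1})(X_{i+1}-\nu X_i)$. So $\Phi_i$ is invertible between the images of $\be_{\mathbf t}$ and $\be_{s_i\mathbf t}$ when $t_i\neq t_{i+1}$. If $T_ic=\nu c$, then $\Phi_ic=(X_{i+1}-\nu X_i)c$. Therefore
\begin{equation}\label{swap}
T_ic=\nu c\quad\Longrightarrow\quad \be_{\mathbf t}c\text{ and }\be_{s_i\mathbf t}c\text{ generate the same submodule.}
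\end{equation}

Let $\be=\be_{1^r2^s}$. The algebra $\be\sH_l\be$ is generated by the $X_i\be$ and by the $T_i\be$ with $i\ne0,r$. We have $X_1\be=-\be$ if $r>0$, and the intertwiners give $X_{r+1}\be=Q\be$ if $s>0$. So $\sA_r\otimes\sA_s\to\be\sH_l\be$ is surjective, and it is bijective because $\sum\binom lr^2r!s!=2^ll!$. The functor $L\mapsto\bigoplus_{r,s}\be L$ is the equivalence of \cite{DJ}. For $\sH'_{l'}$ we use the $Y_j$ in place of the $X_i$.

\begin{lemma}\label{DJ}
\begin{enumerate}
\item $\sH_c\otimes_{\sA_c}\one_c\cong\bigoplus_{i+j=c}\one_i\times\one_j$.
\item $D_1\times D_2$ contains $\one_i\times\one_j$ as an $\sH_{i+j}$-submodule if and only if $D_1$ contains $\one_i$ and $D_2$ contains $\one_j$ upon restriction.
\item Exchanging the names of the two types turns $D_1\times D_2$ into $D_2\times D_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{swap}, the left side of (1) is generated by the projections $\be_{1^i2^j}$ of its generator. So it is a quotient of the right side, and both have dimension $2^c$. The braid relations give $\Phi_a\Phi_{a+1}T_a=T_{a+1}\Phi_a\Phi_{a+1}$. Thus the intertwiners which move one type past the other respect the actions of the algebras of type $A$. This proves (2) and (3).
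\end{proof}

\subsection{Proof of Theorem \ref{main}(c)}
Write $\sa=\sa_1+\sa_2$ and $\sbb=\sbb_1+\sbb_2$ according to the type of the new $X$ or $Y$. The words in these four letters generate $\sM$. By (R3), a word beginning with $\sa_2$ or $\sbb_1$ is zero.

Exchanging two adjacent letters of different types does not change the submodule generated by a word. For two letters $\sa$, or two letters $\sbb$, this follows from (R1) and \eqref{swap}. For one of each it follows from \eqref{JM}, since $X-Y$ and $X-\nu Y$ are invertible when $X$ and $Y$ have different types. So $\sM$ is generated by words $w_1w_2$, where all letters of $w_t$ have type $t$.

With $\iota=\sa\sbb-\sbb\sa$, the relations (R1) and (R2) give
\begin{equation}\label{iota}
T(c\iota\sa)=c\sa\iota,\qquad T'(c\sbb\iota)=c\iota\sbb,\qquad T(c\iota\iota)=T'(c\iota\iota).
\end{equation}
The third identity follows from the first two by expanding the last $\iota$ on the left and the first $\iota$ on the right. These identities and (R1) remain true for $\sa_t$, $\sbb_t$ and $\iota_t=\sa_t\sbb_t-\sbb_t\sa_t$, because the relevant projections commute with $T$ and $T'$.

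Within one type we may thus move $\iota_t$ to the right. We may also exchange $\sa_t$ and $\sbb_t$, modulo words with more letters $\iota_t$. So we can take $w_1$ of the form $\sbb_1^*\sa_1^*\iota_1^*$ and $w_2$ of the form $\sa_2^*\sbb_2^*\iota_2^*$. The word vanishes if $w_1$ begins with $\sbb_1$. It also vanishes if $w_2$ begins with $\sa_2$, since that letter can be moved to the front. Hence $\sM$ is generated by the vectors
\[
z=[\sa_1^{\,r-r'}\iota_1^{\,r'}\sbb_2^{\,s'-s}\iota_2^{\,s}],\qquad r\ge r',\ s\le s'.
\]
Such a vector has types $1^r2^s$ and $1^{r'}2^{s'}$. By (R1) and \eqref{iota}, it satisfies the defining relations of the cyclic module $\sP_{r,r'}\boxtimes\sP_{s',s}$. We obtain a surjection onto $\sM$ from the module described in (c). By \eqref{rank} it is an isomorphism. \qed

\section{First occurrence index and conservation relation}\label{first}

Until \S\ref{rest} we assume that $k$ is linear. Then every specialization $(q,q^\mu)$ is linear.

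Suppose that $\sigma$ occurs with theta cuspidal modules for both $V'$ and $\tilde V'$, and that $\dim V'+\dim\tilde V'=2\dim V+\delta$. By \eqref{gamma}, the normalization attached to $\tilde V'$ is $\tilde T_0=-Q^{-1}T_0$, with parameter $\tilde Q=Q^{-1}$. This exchanges the two types. By Lemma \ref{DJ}(3),
\begin{equation}\label{flip}
\text{the label $D_1\times D_2$ becomes $D_2\times D_1$ in the companion tower.}
\end{equation}

\subsection{Theta cuspidal modules}
\begin{prop}\label{cusp}
Let $\sigma$ be a simple theta cuspidal $\rU(V)$-module.
\begin{enumerate}
\item $n(\sigma)+\tilde n(\sigma)=2\dim V+\delta$.
\item For each $V'$ with $\dim V'\ge n(\sigma)$, there is exactly one simple $\sigma'$ with $\sigma\boxtimes\sigma'\subset\omega_{V,V'}$, and the space of such embeddings is one-dimensional. The module $\sigma'$ is theta cuspidal if and only if $\dim V'=n(\sigma)$.
\end{enumerate}
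\end{prop}
\begin{proof}
Put $n=\dim V$ and $G=\rU(V)$. Let $V^\square$ be the sum of $V$ and the same space with the negated form. It is a sum of $n$ hyperbolic planes. Let $V'(j)$ be the space of Witt index $j$ in the tower. We apply the preceding sections to the trivial representations of the pair $(0,V'(0))$.

Let $I$ be the representation of $\rU(V^\square)$ induced from the character $\chi\circ\det$ of the Siegel parabolic. It is both a submodule and a quotient of $\sI^n1$. By Mackey's formula its Hecke module is $\sH_n\otimes_{\sA_n}\one_n$. Lemmas \ref{key} and \ref{DJ}(1) give
\[
I=\bigoplus_{i=0}^nI_i,\qquad I_i=\pi_{\one_{n-i}\times\one_i}.
\]

Let $\Omega_j$ be the space of $\rU(V'(j))$-invariants in $\omega_{V^\square,V'(j)}$. We realize it in the functions on $V'(j)^n$, viewed as linear maps $x\colon F^n\to V'(j)$. By Witt's theorem, the orbits are classified by the kernel of $x$ and its Gram matrix. Partial Fourier transforms and $\GL_n$ take $1_0$ to multiples of the characteristic functions of the subspaces $\{x\mid x|_K=0\}$. The unipotent radical separates the Gram matrices. So $1_0$ generates $\Omega_j$, and $\Omega_j$ is a quotient of $I$.

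The number of its summands is $\dim\Hom(I,\Omega_j)$. This is the number of possible ranks of an $x$ with totally isotropic image, namely $\min(j,n)+1$. If $I_i$ is a summand, then $\one_{n-i}\times\one_i$ embeds in the specialization of $\sM_{n,j}$, because the trivial representation of $\rU(V'(j))$ lies in the series of the trivial representation of $\rU(V'(0))$. By Theorem \ref{main}(c) this forces $i\le j$.

We have $\dim V'(0)+\dim\tilde V'(0)=\delta$, so \eqref{flip} applies. We conclude that
\[
\Omega_j\cong\bigoplus_{i\le j}I_i,\qquad\tilde\Omega_j\cong\bigoplus_{n-i\le j}I_i .
\]

The $G\times G$-orbits of Lagrangians $L\subset V^\square$ are indexed by $c=\dim(L\cap V)$. The orbit $c=0$ contributes $k[G]$ to $I$. Each other orbit contributes a module induced from $P^c\times P^c$, with both factors $\GL_c$ acting by $\chi\circ\det$. Since $\sigma$ is theta cuspidal,
\[
\dim\Hom_{G\times G}(\sigma\boxtimes\sigma^\vee,I)=1 .
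\]
Let $i(\sigma)$ be the unique index with $\sigma\boxtimes\sigma^\vee\subset I_{i(\sigma)}$.

Write $\omega=\omega_{V,V'(j)}$. The restriction of $\omega_{V^\square,V'(j)}$ to $G\times G\times\rU(V'(j))$ is $\omega\otimes\omega^\vee$. Evaluation on the invariant tensor of $\sigma'\otimes\sigma'^\vee$ gives an injection
\[
\bigoplus_{\sigma'\text{ simple}}\Hom(\sigma\boxtimes\sigma',\omega)\otimes\Hom(\sigma^\vee\boxtimes\sigma'^\vee,\omega^\vee)\hookrightarrow\Hom(\sigma\boxtimes\sigma^\vee,\Omega_j).
\]
If the right side is nonzero, then $\sigma\subset\omega$. Together with \eqref{MVW}, this shows that $\sigma\subset\omega$ if and only if $j\ge i(\sigma)$. It also gives the uniqueness and the multiplicity one in (2). Thus
\[
n(\sigma)=\dim V'(0)+2i(\sigma),\qquad\tilde n(\sigma)=\dim\tilde V'(0)+2(n-i(\sigma)),
\]
which proves (1).

At the first occurrence, $\sigma'$ is theta cuspidal. Otherwise it would lie in the series of a theta cuspidal module of a smaller group, and Theorem \ref{main}(a) would give an earlier occurrence.

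Conversely, suppose that $\sigma'$ is theta cuspidal and $j>0$. Let $x\ne0$ be isotropic, and let $p$ be the average over $V^\square\otimes x$. It commutes with $\rU(V^\square)$ and sends $1_0$ to $q^{-n}1_0\sbb$. So it maps $\Omega_j$ onto a copy of $\Omega_{j-1}$, and its kernel is $I_j$ (zero if $j>n$). Since $p=p_x\otimes p_x$, it kills the above copy of $\sigma\boxtimes\sigma^\vee$ by \eqref{kill}. Hence $j=i(\sigma)$.
\end{proof}

\subsection{Proof of Theorem \ref{theta}}
The first assertion, and $\dim E=1$, follow from Proposition \ref{cusp}. Put $\omega=\omega_{l,l'}$. A simple $G'_{l'}$-submodule of $\omega_\sigma$ lies in the series of some theta cuspidal $\rho'$. By Theorem \ref{main}(a), $\sigma\boxtimes\rho'$ occurs in the corresponding Weil representation. By Proposition \ref{cusp}(2), $\rho'=\sigma'$. As $\Hom_{G_l}(\pi,\omega)\subset\omega_\sigma$, this proves the vanishing assertion.

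By symmetry, all simple $G_l$-submodules of $\omega_{\sigma'}$ lie in $\cE(G_l,\sigma)$. Apply Lemma \ref{key} first to $\Hom_{G_l}(\pi,\omega)$ and then to $\omega_{\sigma'}$. This gives
\[
\Hom(\pi_D\boxtimes\pi_{D'},\omega)=\Hom_{\cH_l\otimes\cH'_{l'}}(D\boxtimes D',\cM_{l,l'}).
\]
The Hecke algebras of type $A$ are symmetric, and their simple modules are self-dual with respect to $*$. Hence $\Hom_{\sA_{r'}}(D_1',\sP_{r,r'})\cong\one_{r-r'}\cdot D_1'$, and similarly for $\sP_{s',s}$. The formula now follows from Theorem \ref{main}(a) and (c). \qed

\subsection{Proof of Theorem \ref{cons}}
Changing notation, let $\pi=\pi_D\in\cE(G_l,\sigma)$, where $D=D_1\times D_2$ has size $(r,s)$. Let $h_t$ be the largest $j$ such that the restriction of $D_t$ to $\sA_j$ contains $\one_j$.

By the preceding proof, $\pi$ embeds in $\omega_{l,l'}$ if and only if $l'\geq0$ and $D$ embeds in $\cM_{l,l'}$. The module $\sP_{s',s}$ is free over $\sA_s$, so it contains $D_2$. By Frobenius reciprocity and self-duality, $\sP_{r,r'}$ contains $D_1$ if and only if $r-r'\le h_1$. So the least $l'$ is $l-h_1$. Using Proposition \ref{cusp}(1) and \eqref{flip}, we get
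\[
n(\pi)=n(\sigma)+2(l-h_1),\qquad\tilde n(\pi)=\tilde n(\sigma)+2(l-h_2).
\]
It remains to show that $c(\pi)=h_1+h_2$. The subalgebra generated by $T_{l-c+1},\dots,T_{l-1}$ is conjugate to $\sA_c$. By Lemma \ref{DJ}, $h_1+h_2$ is therefore the largest $c\le l$ for which there is a nonzero $v\in D$ with
\begin{equation}\label{inv}
T_iv=qv\qquad(l-c<i<l).
\end{equation}

Embed $\pi$ in $\sI^l\sigma$, so that $D\subset\cH_l$. A vector satisfying \eqref{inv} lies in $x_{[l-c+1,l]}\cH_l$. The element $x_{[l-c+1,l]}$ acts as the sum of the $\chi(\det g)\,g$ over $\GL_c$ modulo its Borel subgroup. So the image of $v$ consists of $\chi\circ\det$-eigenvectors in $\pi^{N_c}$. Hence $c(\pi)\ge h_1+h_2$.

Conversely, let $c=c(\pi)$ and let $L\neq0$ be the $\chi\circ\det$-eigenspace in $\pi^{N_c}$. It is a submodule of $\sJ^c\sI^l\sigma$, which is a sum of copies of $\sI^{l-c}\sigma$, and is zero if $c>l$. So $c\le l$, and $L_\sigma\ne0$ by Lemma \ref{key}. The vectors of $L_\sigma\subset D$ satisfy \eqref{inv}. \qed

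\subsection{The remaining primes}\label{rest}
We give examples showing that Theorems \ref{theta} and \ref{cons} need a hypothesis on $k$.

Let $q=-1$ in $k$. Take the symplectic space $V=0$, an anisotropic quadratic plane $V'$, and $(l,l')=(1,0)$. Then $Q=-1$, and $\cM_{1,0}$ is the unique simple $\cH_1$-module. It corresponds to the trivial representation of $\mathrm{Sp}_2\times\mathrm O_2^-$. By \eqref{W}, the $N$-invariants of $\omega_{1,0}$ are spanned by $1_0$, which is not fixed by $t$. So the trivial representation does not embed in $\omega_{1,0}$. Here the Hecke module is given by Theorem \ref{main}, but its socle is not the Hecke module of the socle of $\omega$.

Next let $F\neq F_0$ and $q^{1/2}=-1$ in $k$. The Weil representation of $\rU_1\times\rU_1$ is a reduction of the sum of the non-trivial characters of $\rU_1$, so it contains the trivial character. For that character the two first occurrence indices are $0$ and $1$, and $c=0$, whereas $2\dim V+\delta=3$. The conservation relation also fails for the trivial representation of a non-trivial orthogonal group when $k$ has characteristic $2$, since then $n=\tilde n=0$. We know of no failure at the other non-linear primes, and we leave that case open.

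\end{document}
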